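\documentclass{amsart}

\usepackage[T1]{fontenc}
\usepackage{mathtools,amssymb}
\usepackage{algorithm}
\usepackage[noend]{algpseudocode}
\algrenewcommand\algorithmicrequire{\textbf{Input:}}
\algrenewcommand\algorithmicensure{\textbf{Output:}}
\usepackage[colorlinks=true,citecolor=blue]{hyperref}

\newtheorem{definition}{Definition}
\newtheorem{exa}[definition]{Example}
\newtheorem{lemma}[definition]{Lemma}
\newtheorem{proposition}[definition]{Proposition}
\newtheorem{theorem}[definition]{Theorem}
\newtheorem{corollary}[definition]{Corollary}

\def\Q{{\mathbb Q}}
\def\Z{{\mathbb Z}}
\def\R{{\mathbb R}}
\def\C{{\mathbb C}}
\def\F{{\mathbb F}}
\def\HH{{\mathbb H}}
\def\Gm{{\mathbb G}_m}
\def\Ga{{\mathbb G}_a}
\def\cI{{\mathcal I}}
\def\cA{{\mathcal A}}
\def\cP{{\mathcal P}}
\def\cQ{{\mathcal Q}}
\def\cL{{\mathcal L}}
\def\fg{{\mathfrak g}}
\def\fh{{\mathfrak h}}
\def\fs{{\mathfrak s}}
\def\fa{{\mathfrak a}}
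\def\fb{{\mathfrak b}}
\def\fm{{\mathfrak m}}
\def\fn{{\mathfrak n}}
\def\fr{{\mathfrak r}}
\DeclareMathOperator{\val}{val}
\DeclareMathOperator{\irr}{irr}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\PSL}{PSL}
\DeclareMathOperator{\SU}{SU}

\begin{document}

\title[Transcendence of implicitly defined power series]
{On deciding transcendence of implicitly defined power series}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Bostan, Salvy and Singer proved that one can decide whether a D-finite power
series is algebraic. We extend their theorem to all series obtained from
D-finite ones by arithmetic operations, composition, compositional inversion
and, more generally, by solving systems of implicit equations. Such series
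usually satisfy no linear differential equation. We give an unconditional
algorithm that computes all the algebraic relations between finitely many of
them.
\end{abstract}

\subjclass[2020]{12H05, 34M15, 68W30, 14G35}

\maketitle

\section{Introduction}

\subsection{Stanley's problem for implicit equations}
Throughout, $k=\overline{\Q}\subset\C$ and $\partial=d/dz$. A series
$g\in k[[z]]$ is \emph{D-finite} when a nonzero operator in
$k[z]\langle\partial\rangle$ annihilates it. Such an operator and finitely
many coefficients specify~$g$. Stanley~\cite{Sta80} asked for a procedure that
tells from these data whether $g$ is algebraic over $k(z)$, and Bostan, Salvy
and Singer~\cite{BSS} proved that one exists. Their method is tied to linear
equations: it reduces the question to the finiteness of a differential Galois
group.

D-finiteness is lost under division, composition and compositional inversion,
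and many natural series arise from these operations. For instance, planar
Eulerian orientations are counted by $(z-2z^2-R)/(4z^2)$, where $R$ is defined
implicitly~\cite{BE20} by
\[
z=\sum_{n\ge0}\frac1{n+1}\binom{2n}{n}^{2}R^{n+1}.
\]
Mirror maps and inverses of abelian integrals are of the same kind. The
following class contains all of them.

\begin{definition}\label{def:implicit}
Let $g_1,\dots,g_m\in k[[z]]$ be D-finite. An \emph{expression} in
$X_1,\dots,X_n$ is a polynomial over $k$ in the $X_i$ and the $g_j(X_i)$. A
tuple $x=(x_1,\dots,x_n)$ of nonzero series in $zk[[z]]$, with $x_1=z$, is
\emph{regular} if there are expressions $P_2,\dots,P_n$ such that
\begin{equation}\label{eq:system}
P_2(x)=\dots=P_n(x)=0,\qquad
\delta\coloneq\det\Bigl(\frac{\partial P_a}{\partial X_i}(x)\Bigr)_{2\le a,i\le n}\neq0 .
\end{equation}
A series is \emph{implicitly D-finite} if it is the value of an expression at a
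regular tuple. We write $\cI$ for the set of these series.
\end{definition}

The series $\delta$ may vanish at $z=0$, and $0$ may be an irregular
singularity of the~$g_j$. An element of $\cI$ is given by the $g_j$, the
expressions, and a truncation of $x$ at an order larger than $2\val\delta$ and
than every $\val x_i$. By the Newton--Hensel lemma, $x$ is the only solution of
the equations $P_a=0$ with this truncation, and all its coefficients are
computable.

The case $n=1$ gives back the D-finite series. The set $\cI$ is stable under
all the operations mentioned above (Lemma~\ref{lem:closure}). We consider two
problems.
\begin{enumerate}
\item[{\bf (S$^*$)}] Decide whether a given $f\in\cI$ is algebraic over $k(z)$.
\item[{\bf (R)}] Given $f_1,\dots,f_l\in\cI$, compute generators of the ideal of
polynomials over $k$ that vanish at $(z,f_1,\dots,f_l)$.
\end{enumerate}
Problem {\bf (S$^*$)} contains Stanley's problem, and it is answered by the
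case $l=1$ of~{\bf (R)}.

\begin{theorem}\label{thm:main}
Algorithm~\ref{algo:main} solves problem {\bf (R)}. In particular, one can
decide whether an implicitly D-finite power series is algebraic or
transcendental.
\end{theorem}

One more linear equation can be placed on top of the class.

\begin{corollary}\label{cor:linear}
Let $f\in k[[z]]$ be specified by a nonzero linear differential equation with
coefficients in $\cI$ and by enough initial terms. One can decide whether $f$
is algebraic.
\end{corollary}

No conjecture is assumed. The algorithm is theoretical: it uses exhaustive
searches, and we give no bound on its running time. The elements of $\cI$ are
differentially algebraic, but we do not treat all differentially algebraic
series; see Section~\ref{sec:last}.

\subsection{Difficulties and strategy}
Algebraicity can be confirmed by guessing a polynomial and applying a zero
test. The difficulty is to certify transcendence, and the nonlinear
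differential equation of $f$ does not contain the answer.

\begin{exa}
Let $g={}_2F_1(\frac12,\frac12;1;z)$, and let $g\log z+h$, with $h(0)=0$, be a
second solution of its hypergeometric equation. The nome
$q=\frac z{16}\exp(h/g)$ lies in~$\cI$. For $c\in k^\times$, so does the series
$f_c$ defined by $q(f_c)=c\,q(z)$. All the $f_c$ satisfy the same third-order
equation. If $c$ is a root of unity, then $f_c$ satisfies a modular equation,
whose degree tends to infinity with the order of~$c$. Otherwise $f_c$ is
transcendental~\cite{Pil11}.
\end{exa}

We show that unexpected relations have only two sources. One is a relation
between abelian integrals, which is detected in a commutative algebraic group.
The other is an algebraic correspondence that identifies two linear equations
with simple Galois group (Section~\ref{sec:solve}). Such a correspondence has
explicitly bounded degree unless it comes from a Hecke correspondence between
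modular or Shimura curves (Section~\ref{sec:corr}). In the latter case it is an
isogeny between members of a computable finite list of families of abelian
varieties, and this can be tested (Section~\ref{sec:test}).

\subsection{Earlier work}
For D-finite series, {\bf (S$^*$)} is solved in~\cite{BSS} on the basis of
Singer's algorithm~\cite{Sin79}, and {\bf (R)} is covered by the computation of
differential Galois groups due to Hrushovski~\cite{Hru02}, see
also~\cite{Fen15}. For elementary functions, algebraic relations are governed
by Risch's structure theorem~\cite{Ris79}; Jaoui and Kirby~\cite{JK25} study the
implicit closure of that class. Denef and Lipshitz~\cite{DL84} give a zero test
for differentially algebraic series, which verifies a relation but cannot
exclude all relations. We know of no earlier decision procedure for
{\bf (S$^*$)}, even when $f$ is defined by $g(f)=h$ with $g$ and $h$ D-finite.

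Several ideas below are borrowed. Proposition~\ref{prop:omega}(1) is Ax's
argument~\cite{Ax71}, applied to a connection form as in the Ax--Schanuel
theorem of Bl\'azquez-Sanz, Casale, Freitag and Nagloo~\cite{BCFN}. Cores of
correspondences, and their relation to Margulis's arithmeticity criterion, come
from S.~Mochizuki~\cite{Moc98}; see~\cite{Kri18} for invariant differentials on
\'etale correspondences. The use of harmonic maps to prove that a
representation is integral goes back to Gromov and Schoen~\cite{GS92} and to
Corlette and Simpson~\cite{CS08}. The factorization of a branched immersion
through its image follows~\cite{GOR73}, and the abelian varieties of
Section~\ref{sec:test} are a variant of Mumford's~\cite{Mum69}.

\subsection{Effective tools}\label{ssec:tools}
We use freely the standard constructions of effective algebraic geometry
over~$k$: elimination, irreducible components, normalization, coherent
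cohomology and the Gauss--Manin connection. An object described by finitely
many elements of $k$, subject to decidable conditions, can be found by search
if it exists. For example, the \'etale covers of given degree of a curve can be
listed, since the fundamental group tells how many there are. We also use three
algorithms.
\begin{enumerate}
\item[(E1)] The Galois group of a linear differential system over $k(z)$ is
computable~\cite{Hru02,Fen15}. Applied to the direct image, this also gives the
dimension of the Galois group of a system over a finite extension of $k(z)$.
\item[(E2)] The group of homomorphisms between two abelian varieties over $k$
is computable~\cite{Lom19}.
\item[(E3)] The lattice of $\Z$-linear relations between given points of an
abelian variety over $k$ is computable~\cite{Mas88}.
\end{enumerate}

\section{Computing with implicitly D-finite series}

\subsection{Closure properties and zero test}

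\begin{lemma}\label{lem:closure}
The set $\cI$ is effectively stable under sum, product, derivative, composition
and compositional inversion. It contains every power series that is algebraic
over~$\cI$, and in particular every quotient that is a power series.
\end{lemma}

\begin{proof}
Two regular tuples can be merged along $x_1=z$, the new Jacobian matrix being
block triangular. This gives sums and products. A root $y$ of a nonzero
polynomial over $\cI$ is a simple root of this polynomial or of one of its
derivatives. If $y$ is not constant, we may thus append $y-y(0)$ to a regular
tuple. Derivatives follow by differentiating~\eqref{eq:system} and applying
Cramer's rule.

Let $x$ be regular, and let $h\in\cI$ be nonzero with $h(0)=0$. To a system
for~$h$ we append unknowns $\tilde X_1,\dots,\tilde X_n$ with the equations
$\tilde X_1=h$ and $P_a(\tilde X)=0$. Their solution is $x\circ h$, which gives
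composition. Finally, let $f\in\cI$ have valuation~$1$; we may assume $f=x_2$.
The matrix $(\partial P_a/\partial X_i)(x)$, with all $n$ columns, has rank
$n-1$ and its kernel is spanned by~$x'$. As $x_2'\neq0$, the minor that omits
the second column is nonzero. Substituting the inverse of $f$ for $z$ and
exchanging $X_1$ and $X_2$ therefore gives a regular tuple.
\end{proof}

\begin{lemma}\label{lem:zero}
One can decide whether a given element of $\cI$ is zero.
\end{lemma}

\begin{proof}
Introduce unknowns $y_{ij}$ for the $g_j(x_i)$. Replacing $(z,\partial)$ by
$(x_i,(x_i')^{-1}\partial)$ in the operator of $g_j$ and clearing denominators
gives an algebraic differential equation in $x_i$ and $y_{ij}$. For fixed
$x_i\neq 0$ it is linear in $y_{ij}$, and the valuation of a nonzero solution is
$\val x_i$ times a root of the indicial polynomial of that operator. So a
computable number of initial terms forces $y_{ij}=g_j(x_i)$. Together with the
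equations $P_a=0$ and the truncation of~$x$, we obtain a system with exactly
one solution in $\C[[z]]$. An expression $Q$ vanishes at $x$ if and only if this
system remains solvable when $Q=0$ is added. Solvability in $\C[[z]]$ of a
finite system of ordinary algebraic differential equations over~$\Q$, with
finitely many initial conditions, is decidable~\cite[Theorem~3.1]{DL84}. The
algebraic numbers involved are encoded by one constant unknown subject to its
minimal polynomial.
\end{proof}

\subsection{Fundamental matrices}
From now on we fix a regular tuple~$x$. Let $A$ be the companion matrix of an
operator of order $r\ge1$ that annihilates all the~$g_j$. Let $\F$ be the
differential field generated over the Puiseux series by the symbols $z^a$
($a\in k$), $\log z$ and $e^q$, where $q$ is a finite $k$-linear combination of
negative rational powers of~$z$~\cite[\S3.2]{PS03}. Its field of constants
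is~$k$. The monomials $z^a(\log z)^be^q$, with $a$ in a set of representatives
of $k/\Q$, are linearly independent over the Puiseux series.

\begin{lemma}\label{lem:xi}
One can construct $Y_1,\dots,Y_n\in\GL_r(\F)$ with
$\partial Y_i=x_i'A(x_i)Y_i$ such that the point
$\xi=(x_1,\dots,x_n,Y_1,\dots,Y_n)$ has the following properties.
\begin{enumerate}
\item The field $k(\xi)$ has a zero test, and the $k$-linear relations between
given elements of $k(\xi)$ are computable.
\item Each $g_j(x_i)$ is a computable $k$-linear combination of entries
of~$Y_i$, and $k(\xi)$ is stable under~$\partial$.
\end{enumerate}
\end{lemma}

\begin{proof}
The system $Y'=AY$ has a computable formal fundamental matrix
$\Phi(z^{1/e})z^\Lambda\exp Q(z^{-1/e})$, where $\Lambda$ is constant and $Q$ is
a diagonal polynomial matrix commuting with~$\Lambda$. The entries of $\Phi$ are
D-finite Laurent series. Write $x_i=cz^\mu(1+w)$ with $w(0)=0$, and choose an
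$e$th root of~$c$. Let $Q_-$ and $Q_+$ be the parts of $Q(x_i^{-1/e})$ with
negative and positive exponents. We take
\[
Y_i=\Phi(x_i^{1/e})\,(1+w)^\Lambda\exp(Q_+)\cdot z^{\mu\Lambda}\exp(Q_-).
\]
By Lemma~\ref{lem:closure}, the entries of the first three factors are, up to
powers of~$z$, implicitly D-finite in~$z^{1/e}$. Expanding on the independent
monomials reduces the zero test to Lemma~\ref{lem:zero}.

The vector $(g_j,g_j',\dots,g_j^{(r-1)})(x_i)$ solves the same system as~$Y_i$.
It is thus a constant combination of the columns, which we find by search.
Cramer's rule then shows that $x_i'\in k(\xi)$, whence~(2). Finally, the rank of
a Wronskian matrix gives the dimension of a space of $k$-linear relations, and
a search gives a basis.
\end{proof}

\section{Solving problem {\bf (R)}}\label{sec:solve}

Let $U$ be the affine line minus a finite set that contains the poles of $A$ and
has at least two elements. Then $\xi$ is an $\F$-point of
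$\cP=U^n\times\GL_r^n$. Let $W\subset\cP$ be its Zariski closure, so that
$k(W)=k(\xi)$. By Lemma~\ref{lem:xi}(2) and elimination, solving {\bf (R)}
amounts to computing~$W$. We can test whether a subvariety $V$ contains~$W$;
what we need is a certificate that $V=W$.

\subsection{Properties of the connection form}
We use the letters $x_i,Y_i$ also for the coordinates on~$\cP$, and set
\[
\Omega_i=Y_i^{-1}\bigl(dY_i-A(x_i)Y_i\,dx_i\bigr),\qquad
\Omega=(\Omega_1,\dots,\Omega_n).
\]
If $\hat Y$ is a local analytic fundamental matrix of $Y'=AY$, then
$\Omega_i=Z^{-1}dZ$ with $Z=\hat Y(x_i)^{-1}Y_i$. Hence
$d\Omega=-\Omega\wedge\Omega$. For an irreducible subvariety $V\subset\cP$, let
$\fh(V)\subset\mathfrak{gl}_r(k)^n$ be the smallest $k$-subspace in which
$\Omega$ takes its values on the smooth locus of~$V$. It is computable from~$V$.

A subscript $I\subset\{1,\dots,n\}$ denotes the projection on the factors
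in~$I$. We call $I$ a \emph{block} if the series $x_i$, $i\in I$, are pairwise
algebraically dependent. Then $k(x_I,Y_I)\subset\F$ is a Picard--Vessiot
extension of $k(x_I)$, because it has no new constants. Let $G_I$ be its Galois
group and $\fg_I$ the Lie algebra of~$G_I$.

\begin{proposition}\label{prop:omega}
\begin{enumerate}
\item The space $\fh(W)$ is a Lie algebra of dimension $\dim W-1$.
\item If $I$ is a block, then $\fh(W)_I=\fg_I$.
\item Let $V\supset W$ be irreducible. Suppose that, on~$V$, the tuples $x_I$
and $x_{I'}$ each have transcendence degree one and are algebraically
independent of each other. If the Lie algebra of an algebraic subgroup
$H\subset G_I^\circ\times G_{I'}^\circ$ contains $\fh(V)_{I\cup I'}$, then
$H=G_I^\circ\times G_{I'}^\circ$.
\end{enumerate}
\end{proposition}

\begin{proof}
(1) On $k(W)$ we have $\Omega(\partial)=0$. By Cartan's formula and
$d\Omega=-\Omega\wedge\Omega$, the Lie derivative of $\Omega$ along $\partial$
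vanishes. Take a shortest $k(W)$-linear relation among some entries
of~$\Omega$, with one coefficient equal to~$1$. Its Lie derivative is a shorter
relation, so all its coefficients are constant. Therefore $\Omega$ maps
$\operatorname{Der}_k k(W)$ onto $\fh(W)\otimes k(W)$.

If $\Omega(D)=0$, then $DY_i=A(x_i)Y_iDx_i$, and so
$D(g_j(x_i))=g_j'(x_i)Dx_i$. Applying $D$ to~\eqref{eq:system} gives
$Dx=(Dz)\,x'$, whence $D=(Dz)\,\partial$. The kernel is thus a line, which gives
the dimension. For $a,b\in\fh(W)$, choose derivations with $\Omega(D_a)=a$ and
$\Omega(D_b)=b$. Then $[a,b]=\Omega([D_a,D_b])$ lies in $\fh(W)$.

(2) An element $a\in\fg_I$ acts on $k(x_I,Y_I)$ as a derivation with
$D_ax_I=0$ and $D_aY_I=Y_Ia$. These derivations and $\partial$ span all
derivations of that field. Now $\Omega_I(D_a)=a$ and $\Omega_I(\partial)=0$.

(3) Fix $i\in I$ and $j\in I'$. Choose a general complex point of $V$ and an
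algebraic surface in $V$ through it on which $(x_i,x_j)$ are local coordinates.
Let $\hat Y=(\hat Y_I(x_i),\hat Y_{I'}(x_j))$ be the local analytic fundamental
matrix that equals $Y=(Y_I,Y_{I'})$ at this point. Then $Z=\hat Y^{-1}Y$ takes
its values in~$H$, because $Z^{-1}dZ$ takes its values in the Lie algebra
of~$H$. On the surface, $Y$ is algebraic over $\C(x_i,x_j)$. So
$\hat Y=YZ^{-1}$ has transcendence degree at most $\dim H$ over $\C(x_i,x_j)$.
But $\hat Y_I$ and $\hat Y_{I'}$ are functions of independent variables, so this
degree is $\dim G_I+\dim G_{I'}$.
\end{proof}

\subsection{Closed forms}
Let $J$ be a connected commutative algebraic group. An irreducible subset
\emph{generates} $J$ if it lies in no translate of a proper algebraic subgroup.
The first two parts of the next lemma are classical, see~\cite{FW84}, and they
hold over $\C$ as well.

\begin{lemma}\label{lem:closed}
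Let $V$ be an irreducible variety.
\begin{enumerate}
\item Finitely many closed rational $1$-forms on $V$ are the pull-backs of
invariant forms under some rational map $\alpha:V\dashrightarrow J$ whose image
generates~$J$.
\item If $\alpha(V)$ generates~$J$, then $\alpha^*$ is injective on invariant
forms.
\item Given $J$ and a rational map $\alpha$ to $J$ defined at~$\xi$, one can
decide whether $\alpha(W)$ generates~$J$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Shrink $V$ so that it is smooth and affine and the forms are regular. Its
semi-abelian Albanese map induces an isomorphism on $H^1_{\rm dR}$. Since $V$ is
affine, this map lifts to the universal vector extension, whose invariant forms
represent all of $H^1_{\rm dR}$. Each given form is then a pull-back plus an
exact form~$dh$. Add a factor $\Ga$ for each~$h$, translate, and pass to the
subgroup generated by the image.

(2) For large $s$, the map $V^{2s}\dashrightarrow J$,
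$(v_a)\mapsto\sum(-1)^a\alpha(v_a)$, is dominant. It pulls an invariant form
$\omega$ back to an alternating sum of copies of $\alpha^*\omega$.

(3) By search, write $J$ as an extension of an abelian variety $J_0$ by
$\Gm^a\times\Ga^b$. A nontrivial quotient of $J$ maps nontrivially to $J_0$,
$\Gm$ or~$\Ga$. So $\alpha(W)$ fails to generate $J$ exactly when
$\psi(\alpha(\xi))$ is constant for a nonzero homomorphism $\psi$ from $J$ to
one of these three groups. The homomorphisms to $J_0$ are given by~(E2). Those
to $\Gm$ correspond to the relations among the $a$ extension classes in
$\operatorname{Pic}^0(J_0)$, and are given by~(E3). Those to $\Ga$ correspond to
the $k$-linear relations among the $b$ classes in $H^1(J_0,\mathcal O)$. Finally,
$\psi(\alpha(\xi))$ is constant if and only if $d\psi$ kills the logarithmic
derivative of $\alpha(\xi)$, an element of $\operatorname{Lie}J\otimes k(\xi)$.
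This is a linear condition on~$\psi$, computable by Lemma~\ref{lem:xi}(1).
\end{proof}

\subsection{An algorithm for problem {\bf (R)}}
Let $G$ be the Galois group of $Y'=AY$ over $k(z)$, and $\fg$ its Lie algebra.
We fix a connected finite \'etale cover $C\to U$ over which the Galois group
is~$G^\circ$. Any cover that dominates those of degree at most $|G/G^\circ|$
will do, so we can compute one by~(E1).

A simple quotient $\fs$ of $\fg$ is a subquotient of the $G^\circ$-module
$\mathfrak{gl}_r$. It therefore defines a vector bundle with connection $M_\fs$
on~$C$, a subquotient of the bundle of endomorphisms of our system. It carries
a horizontal Lie bracket, and its Galois group is $\Aut(\fs)^\circ$.

\begin{definition}
The series $x_i,x_j$ are \emph{linked} if there are a smooth curve~$T$,
nonconstant morphisms $p_1,p_2:T\to C$ and a point $t$ of $T$ over the Puiseux
series, such that $p_1(t),p_2(t)$ lie above $x_i,x_j$ and
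$p_1^*M_\fs\simeq p_2^*M_{\fs'}$, as connections with bracket, for some simple
quotients $\fs,\fs'$ of~$\fg$.
\end{definition}

\begin{proposition}\label{prop:unlinked}
There is a procedure $\mathsf{Unlinked}(i,j)$ that halts if $x_i,x_j$ are
algebraically independent, and runs forever if they are linked.
\end{proposition}

This is proved in Sections~\ref{sec:corr} and~\ref{sec:test}. We do not need to
know what the procedure does on other pairs. Granting it, we obtain
Algorithm~\ref{algo:main}. A branch of the loop is abandoned as soon as one of
its checks fails. All the checks are decidable by Lemma~\ref{lem:xi},
Lemma~\ref{lem:closed}(3) and~(E1).

\begin{algorithm}[t]
\caption{Algebraic relations between implicitly D-finite series}
\label{algo:main}
\begin{algorithmic}[1]
\Require $f_1,\dots,f_l\in\cI$, expressed in one regular tuple $x$.
\Ensure The ideal of relations between $z,f_1,\dots,f_l$.
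\State construct $A$ and $\xi$
\For{all irreducible $V\subset\cP$, connected commutative algebraic groups $J$
and rational maps $\alpha:V\dashrightarrow J$, in parallel}
\State\label{st:smooth} check that $\xi$ is a smooth point of $V$ at which
$\alpha$ is defined
\State\label{st:dim} check that $\fh\coloneq\fh(V)$ is a Lie algebra of
dimension $\dim V-1$
\State split $\{1,\dots,n\}$ into the classes of algebraic dependence of the
$x_i$ on $V$
\State\label{st:gal} check that $\dim\fh_I=\dim G_I$ for each class $I$
\State\label{st:forms} check that $\lambda(\Omega)$ is the pull-back of an
invariant form on $J$ for all $\lambda\in(\fh/[\fh,\fh])^*$, and that
$\alpha(W)$ generates $J$
\State\label{st:link} run $\mathsf{Unlinked}(i,j)$ for all $i,j$ in different
classes
\EndFor
\State take the first $V$ whose branch is completed
\State\Return the ideal of the image of $V$ under $(z,f_1,\dots,f_l)$
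\end{algorithmic}
\end{algorithm}

\subsection{Proof of the algorithm}
We first isolate a statement on Lie algebras.

\begin{lemma}\label{lem:lie}
Let $\fh'\subset\fh\subset\bigoplus_I\fg_I$ be finite-dimensional Lie algebras
over~$k$, such that $\fh'$ maps onto each~$\fg_I$. Assume the following.
\begin{enumerate}
\item[(i)] No nontrivial irreducible $\fh$-module is a subquotient of two
different summands~$\fg_I$.
\item[(ii)] If $\fs,\fs'$ are simple quotients of two different summands, then
$\fh'$ maps onto $\fs\oplus\fs'$.
\item[(iii)] $\fh'+[\fh,\fh]=\fh$.
\end{enumerate}
Then $\fh'=\fh$.
\end{lemma}

\begin{proof}
A subalgebra of a sum of simple Lie algebras that maps onto each summand and
each pair of summands is the whole sum (the Goursat--Ribet lemma). By~(ii),
$\fh'$ thus maps onto $\bigoplus\fg_I/\operatorname{rad}\fg_I$. The kernel $\fr$
of the map from $\fh$ to this algebra is solvable, and $\fh'+\fr=\fh$.

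Suppose $\fh'\neq\fh$. There are ideals $\fb\subset\fa\subset\fr$ of $\fh$ such
that $E=\fa/\fb$ is an irreducible $\fh$-module and
$\fh'+\fa=\fh\neq\fh'+\fb$. The algebra $E$ is abelian. Put $\fm=\fh'+\fb$. The
subspace $(\fm\cap\fa)/\fb$ of $E$ is proper and is stable under
$\fm+\fa=\fh$, so it is zero. Hence $\fh/\fb=E\rtimes(\fm/\fb)$. The projection
$\beta:\fh\to E$ is surjective, vanishes on~$\fh'$, and satisfies
\[
\beta([a,b])=a\cdot\beta(b)-b\cdot\beta(a).
\]

If $E$ is the trivial module, this contradicts~(iii). Otherwise $E$ is a
subquotient of exactly one~$\fg_I$, by~(i). The kernel $\fn$ of $\fh\to\fg_I$
acts trivially on~$E$, so the restriction of $\beta$ to $\fn$ is a map of
$\fh$-modules. Since $\fn$ lies in the sum of the other summands, this
restriction is zero. But $\fh=\fh'+\fn$, so $\beta=0$, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
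\emph{Termination.} Take $V=W$. Steps~\ref{st:dim} and~\ref{st:gal} succeed by
Proposition~\ref{prop:omega}. The forms $\lambda(\Omega)$ of
Step~\ref{st:forms} are closed, because $d\Omega=-\Omega\wedge\Omega$. So
Lemma~\ref{lem:closed}(1) provides a suitable pair $(J,\alpha)$. Series in
different classes are algebraically independent, so Step~\ref{st:link} halts.

\emph{Correctness.} Suppose that the branch $(V,J,\alpha)$ is completed, and put
$\fh'=\fh(W)$. By Step~\ref{st:smooth}, $\fh'\subset\fh$. Each class $I$ is a
block, and $\fh_I=\fh'_I=\fg_I$ by Step~\ref{st:gal} and
Proposition~\ref{prop:omega}(2). We check the hypotheses of
Lemma~\ref{lem:lie}.

(i) An irreducible $\fh$-subquotient of $\fg_I$ is a $G_I^\circ$-module. Suppose
it is $\fh$-isomorphic to a subquotient of~$\fg_{I'}$, with $I'\neq I$. By
Proposition~\ref{prop:omega}(3), the stabilizer of the isomorphism is the whole
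of $G_I^\circ\times G_{I'}^\circ$. Both modules are therefore trivial.

(ii) A simple quotient $\fs$ of $\fg_I$ factors through $\fg_{\{i\}}$ for some
$i\in I$. Otherwise the kernels of all these projections would map onto~$\fs$,
and so would their iterated bracket, which is zero. So let $\fs,\fs'$ be simple
quotients of $\fg_{\{i\}},\fg_{\{j\}}$, with $i,j$ in different classes. If
$\fh'$ does not map onto $\fs\oplus\fs'$, its image is the graph of an
isomorphism $\varphi:\fs\to\fs'$. The stabilizer $H$ of $\varphi$ in
$G_{\{i\}}^\circ\times G_{\{j\}}^\circ$ is a proper subgroup whose Lie algebra
contains $\fh'_{\{i,j\}}$. Proposition~\ref{prop:omega}(3), applied to~$W$, shows
that $x_i,x_j$ are algebraically dependent. Then
Proposition~\ref{prop:omega}(2) gives $G_{\{i,j\}}^\circ\subset H$. By the
Tannakian correspondence, $\varphi$ defines an isomorphism between the
pull-backs of $M_\fs$ and $M_{\fs'}$ over a finite extension of $k(x_i,x_j)$.
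Thus $x_i,x_j$ are linked, which contradicts Step~\ref{st:link}.

(iii) Let $\lambda\in\fh^*$ vanish on $\fh'+[\fh,\fh]$. By Step~\ref{st:forms},
$\lambda(\Omega)=\alpha^*\omega$ on $V$ for an invariant form~$\omega$. This
form vanishes on~$W$, so $\omega=0$ by Lemma~\ref{lem:closed}(2). Hence
$\lambda(\Omega)=0$ on~$V$, that is, $\lambda=0$.

We conclude that $\fh'=\fh$. Then $\dim W=1+\dim\fh=\dim V$, and $V=W$.
\end{proof}

\section{Correspondences between linear equations}\label{sec:corr}

In this section curves are smooth, connected and defined over~$\C$. We call
\emph{adjoint connection} an algebraic vector bundle with a connection and a
horizontal Lie bracket, whose fibre $\fs$ is simple and whose differential
Galois group is $\Aut(\fs)^\circ$. It is irreducible, and it remains adjoint
under pull-back by nonconstant morphisms. We write $\irr M$ for the sum of the
irregularities of $M$ at all points of the completed curve. This nonnegative
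integer vanishes exactly when $M$ is regular singular, and pull-back multiplies
it by the degree of the map. We write $\chi$ for the Euler characteristic,
$\widetilde C$ for a universal cover and $\HH$ for the upper half-plane.

\begin{theorem}\label{thm:corr}
Let $C$ be an affine curve with $\chi(C)<0$. Let $M_1,M_2$ be adjoint
connections on $C$ of rank at most $N$ and irregularity at most~$\iota$. Let
$p_1,p_2:T\to C$ be nonconstant morphisms with $p_1^*M_1\simeq p_2^*M_2$, and put
$L_i=p_i^*\C(C)\subset\C(T)$. Then one of the following holds.
\begin{enumerate}
\item The degrees $[L_1L_2:L_1]$ and $[L_1L_2:L_2]$ are at most
\[
B\coloneq N^2\max\bigl(\iota,\,42(N+1)|\chi(C)|\bigr).
\]
\item There are homomorphisms $\varrho_i$ from $\pi_1(C)$ onto commensurable
arithmetic Fuchsian groups~$\Delta_i$, and nonconstant $\varrho_i$-equivariant
holomorphic maps $v_i:\widetilde C\to\HH$, such that the pairs
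$(\varrho_1,v_1)$ and $(\varrho_2,v_2)$ have the same pull-back to~$T$.
\end{enumerate}
\end{theorem}

\subsection{Correspondences with a core}
In the next lemma $M_1,M_2$ may live on different curves $C_1,C_2$; the rest of
the notation is unchanged. When $L_1\cap L_2\neq\C$, this intersection is called
a \emph{core}.

\begin{lemma}\label{lem:core}
Suppose $L_0\coloneq L_1\cap L_2\neq\C$. Then $[L_i:L_0]\le\irr M_i$ if $M_i$ is
irregular, and $[L_i:L_0]\le42|\chi(C_i)|$ otherwise.
\end{lemma}

\begin{proof}
Let $L$ be a finite Galois extension of $L_0$ containing $\C(T)$, and let $M$ be
the common pull-back of the $M_i$ to~$L$. The group $\Gal(L/L_0)$ is generated
by $\Gal(L/L_1)$ and $\Gal(L/L_2)$. So each of its elements lifts to a
semilinear automorphism of $M$ respecting the connection and the bracket. The
lift is unique, because the centralizer of $\Aut(\fs)^\circ$ in $\Aut(\fs)$ is
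trivial. By Galois descent, both $M_i$ come from one connection $M_0$
over~$L_0$. Put $d=[L_i:L_0]$. In the irregular case,
$\irr M_i=d\irr M_0\ge d$.

In the regular case, let $C_0$ be the complete curve of~$L_0$, and let
$m_Q\in\{1,2,\dots,\infty\}$ be the order of the local monodromy of $M_0$ at
$Q\in C_0$. The monodromy group is not virtually abelian, so the orbifold
$(C_0,(m_Q))$ is hyperbolic. Its Euler characteristic is then at most $-1/42$.
At a point of $C_i$ above $Q$ there is no monodromy, so the ramification index
is a multiple of~$m_Q$. Hence $C_i$ has at most $d/m_Q$ points above~$Q$, and
the Riemann--Hurwitz formula gives
\[
-\chi(C_i)\ge d\Bigl(-\chi(C_0)+\sum_Q\bigl(1-\tfrac1{m_Q}\bigr)\Bigr)\ge\frac d{42}.
\qedhere
\]
\end{proof}

An \emph{$m$-differential} is a rational section of $(\Omega^1)^{\otimes m}$. It
is \emph{logarithmic} if it is regular on $C$ and has poles of order at most $m$
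at the punctures.

\begin{lemma}\label{lem:diff}
In the setting of Theorem~\ref{thm:corr}, let $\eta_1,\eta_2$ be nonzero
$m$-differentials on $C$ with $m\le N$ and $p_1^*\eta_1=p_2^*\eta_2$. If the
$M_i$ are regular singular, assume that the $\eta_i$ are logarithmic. Then
conclusion~(1) holds.
\end{lemma}

\begin{proof}
Remove the zeros and poles of $\eta_i$ from~$C$. On an \'etale cover $C_i'$ of
degree at most~$m$, we can write $\eta_i=\omega_i^m$ for a $1$-form~$\omega_i$.
After replacing $T$ by a cover and adjusting a root of unity, $\omega_1$ and
$\omega_2$ have the same pull-back to~$T$. Lemma~\ref{lem:closed}(1) gives
$\alpha_i:C_i'\dashrightarrow J_i$, with generating image, such that $\omega_i$
is the pull-back of an invariant form~$\omega_i'$.

The nonzero form $(\omega_1',-\omega_2')$ vanishes on the image of $T$ in
$J_1\times J_2$. By Lemma~\ref{lem:closed}(2), this image does not generate. So
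there is a nonzero homomorphism $(\psi_1,\psi_2)$ from $J_1\times J_2$ to a
commutative group such that $\psi_1\alpha_1+\psi_2\alpha_2$ is constant on~$T$.
At least one of the maps $\psi_i\alpha_i$ is nonconstant, hence both are. The
function fields $L_i'$ of the $C_i'$ therefore have a core~$L_0'$.

The irregularity of $M_i$ on $C_i'$ is at most $m\iota$. A logarithmic
$m$-differential has at most $m|\chi(C)|$ zeros, so
$|\chi(C_i')|\le m(m+1)|\chi(C)|$ in the regular case. We conclude by
Lemma~\ref{lem:core}, since
$[L_1L_2:L_2]\le[L_1'L_2':L_2]\le m[L_1':L_0']$, and symmetrically.
\end{proof}

\subsection{Harmonic maps}
The differentials are supplied by two known results.

\smallskip
(H1) \cite{Sim90,Sab99,BB04}, \cite[Chapters~7 and~16]{Moc11}. An irreducible
algebraic connection on a curve has a harmonic metric that is wild and pure
imaginary (that is, adapted to the Deligne--Malgrange filtration). It is unique
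up to a constant factor, and these properties are preserved by pull-back. Its
Higgs field $\theta$ extends meromorphically to the completed curve. If the
connection is regular singular, the $m$-differentials $\tr\theta^m$ are
logarithmic. If it is irregular, $\theta$ is not nilpotent. When the determinant
is trivial and the rank is~$\nu$, the normalized metric is an equivariant real
analytic map $u$ from the universal cover to $\SL_\nu(\C)/\SU(\nu)$. The
differential $du$ vanishes exactly where $\theta$ does, and the $(2,0)$-part of
the metric induced by $u$ is a constant multiple of $\tr\theta^2$.

\smallskip
(H2) \cite{GS92,BDDM}, \cite[Theorems~A--C]{DM}. Let $S$ be a split simple group
over a non-archimedean local field~$K$, and let $\rho:\pi_1(C)\to S(K)$ be
Zariski dense. There is a $\rho$-equivariant harmonic map $u$ with logarithmic
energy growth from $\widetilde C$ to the Bruhat--Tits building, and these
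properties are preserved by pull-back. Near almost every point, $u$ takes its
values in an apartment. The $(1,0)$-parts of the forms $a(du)$, where $a$ runs
over the roots, make up a multivalued logarithmic $1$-form on $C$ that does not
depend on the choice of~$u$.

\smallskip
The power sums of the form in (H2) are thus logarithmic $m$-differentials,
compatible with pull-back. If they vanish for all $m\le\dim S$, then $u$ is
constant and the image of $\rho$ is bounded.

\subsection{Proof of Theorem~\ref{thm:corr}}
We assume that (1) fails and prove~(2).

\emph{Step 1: regularity.} By the uniqueness in~(H1), applied on~$T$, the
differentials $\tr\theta^m$ of $M_1$ and $M_2$ have the same pull-back. By
Lemma~\ref{lem:diff} they vanish for $m\le N$. So $\theta$ is nilpotent and the
$M_i$ are regular singular.

Identify the fibres over a base point of~$T$. We get monodromy representations
$\rho_i:\pi_1(C)\to S(\C)$, where $S=\Aut(\fs)^\circ\subset\SL_\nu$ is given its
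split $\Q$-structure and $\nu=\dim\fs$. They agree on $\pi_1(T)$. Their images
$\Gamma_i$ are Zariski dense, by regularity. They are commensurable, because the
image of $\pi_1(T)$ under $p_i$ has finite index in $\pi_1(C)$. Choose a
finitely generated field $R\subset\C$ with $\Gamma_1,\Gamma_2\subset S(R)$.

\emph{Step 2: discreteness.} Suppose that an element of some $\Gamma_i$ has a
trace that is not an algebraic integer. Then $R$ embeds in a $p$-adic field in
such a way that this trace has absolute value greater than~$1$. The image of
$\rho_i$ is unbounded there, and (H2) and Lemma~\ref{lem:diff} give~(1). So all
traces are integers of the number field $R\cap k$.

Extend the $e$ complex embeddings of $R\cap k$ to embeddings
$\sigma_1,\dots,\sigma_e$ of~$R$. Through them, $S(R)$ acts by isometries on
$X=(\SL_\nu(\C)/\SU(\nu))^e$. The action of each $\Gamma_i$ is proper. Indeed,
by irreducibility $\Gamma_i$ contains a basis $(\gamma_a)$ of the matrix
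algebra, and an element $\gamma$ is determined by the traces
$\tr(\gamma\gamma_a)$. If $\gamma$ moves a given point by a bounded amount,
these are algebraic integers with bounded conjugates. This leaves finitely many
choices.

\emph{Step 3: a common Riemann surface.} Each conjugate of $\rho_i$ by an
embedding $\sigma_a$ defines an irreducible regular singular connection on the
same curve~$C$. By (H1) we get $\rho_i$-equivariant real analytic maps
$u_i:\widetilde C\to X$ with the same pull-back to~$\widetilde T$. All the
differentials $\tr\theta^2$ vanish, again by Lemma~\ref{lem:diff}. The map $u_i$
is not constant, since $\Gamma_i$ is infinite and acts properly. So it is a
conformal immersion over the complement $C_i^*$ of a finite subset of~$C$.

Consider the \'etal\'e space of germs of oriented real analytic surfaces
in~$X$. It is Hausdorff by analytic continuation. With the induced metric and
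orientation, its components are Riemann surfaces, and the isometries of $X$ act
on it holomorphically. Taking the germ of the image of $u_i$ defines a
$\rho_i$-equivariant, locally biholomorphic map $v_i$ from the preimage of
$C_i^*$ in $\widetilde C$ to this space. The two maps $v_1,v_2$ agree
on~$\widetilde T$, outside a discrete set. Their images thus lie in the same
component~$\Sigma$, which is stable under $\Gamma_1$ and~$\Gamma_2$.

Each $\Gamma_i$ acts properly on~$\Sigma$, since it does so on~$X$. It is not
virtually solvable, so $\Sigma$ is hyperbolic. Write $\Sigma=\HH/\Pi$, and let
$\Delta_i\subset\PSL_2(\R)$ be the group of all lifts of elements
of~$\Gamma_i$. The $\Delta_i$ are commensurable discrete groups that
normalize~$\Pi$. The map $v_i$ induces a nonconstant holomorphic map of
orbifolds $C_i^*\to\HH/\Delta_i$. By the Schwarz--Pick lemma, it extends over
the punctures once the cusps are added to the target. The extended map is open
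and has compact image, so it is surjective. Hence $\Delta_i$ is a lattice and
the map is algebraic.

\emph{Step 4: arithmeticity.} Let $\Delta$ be generated by $\Delta_1$
and~$\Delta_2$. If $\Delta$ were discrete, the two maps $C_i^*\to\HH/\Delta$,
which agree on~$T$, would provide a core, and Lemma~\ref{lem:core} would
give~(1). So $\Delta$ is not discrete. As it contains a lattice, it is dense in
$\PSL_2(\R)$. The discrete group $\Pi$ is then normal in $\PSL_2(\R)$, hence
trivial. Thus $\Sigma=\HH$, and $v_i$ extends to $\widetilde C$ by the theorem
on removable singularities. Let $\varrho_i$ be the action of $\pi_1(C)$ on
$\Sigma$ through~$\rho_i$. Finally, $\Delta$ commensurates the
lattices~$\Delta_i$. A lattice with dense commensurator is arithmetic, by
Margulis's theorem~\cite[Chapter~IX]{Mar91}. This proves~(2).
\qed

\section{Testing for correspondences}\label{sec:test}

We return to the curve $C$ over $k$ of Section~\ref{sec:solve} and prove
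Proposition~\ref{prop:unlinked}.

\subsection{A finite list of abelian schemes}

\begin{lemma}\label{lem:list}
From $C$ one can compute a finite \'etale cover $C^\sharp\to C$ and a finite
list of non-isotrivial abelian schemes over $C^\sharp$ with the following
properties.
\begin{enumerate}
\item Each member either extends to an abelian scheme over the completed curve
$\overline{C^\sharp}$, or is a pull-back of the Legendre family of elliptic
curves.
\item In case~(2) of Theorem~\ref{thm:corr}, there are members $\cA_1,\cA_2$ and
lifts $p_1',p_2':T'\to C^\sharp$ of $p_1,p_2$ to a finite cover $T'$ of~$T$,
such that $p_1'^*\cA_1$ and $p_2'^*\cA_2$ are isogenous.
\end{enumerate}
\end{lemma}

\begin{proof}
We first construct $\cA_1,\cA_2$ from the data in Theorem~\ref{thm:corr}(2), and
then show that they belong to a list that depends only on~$C$. A finite \'etale
cover of $C$ is called \emph{bounded} if its degree is at most a computable
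function of $\chi(C)$.

\emph{Quaternion algebras.} Commensurable arithmetic Fuchsian groups have the
same invariant trace field $E$ and the same invariant quaternion algebra
$\cQ\subset M_2(\R)$. The field $E$ is totally real, and $\cQ$ is ramified at all
real places but one. The subgroup of $\Delta_i$ generated by the squares has
finite index in $\mathcal O_i^1/\{\pm1\}$, where $\mathcal O_i^1$ is the group of
elements of norm one in an order of~$\cQ$~\cite[\S\S3.3 and~8.3]{MR03}. By the
Schwarz--Pick lemma, $\Delta_i$ has covolume at most $2\pi|\chi(C)|$. The degree
$d=[E:\Q]$ is at most $c_1\log(\text{covolume})+c_2$, with effective absolute
constants~\cite[Lemma~3.1]{BGLS}. So we have a computable bound for~$d$.

The squares in $\pi_1(C)$ generate the group of a bounded cover. This group is
free, so $\varrho_i$ lifts on it to a homomorphism with values
in~$\mathcal O_i^1$. The two lifts agree on a finite cover of~$T$. Their images
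are Zariski dense in the $\Q$-group
$\mathbf G=\operatorname{Res}_{E/\Q}\SL_1(\cQ)$, by Borel's density theorem. Note
that $\mathbf G(\R)=\SL_2(\R)\times\SU(2)^{d-1}$.

\emph{Hodge structures.} If $\cQ\simeq M_2(\Q)$, let $D=\Q^2$ be the standard
representation of~$\mathbf G$. Otherwise let $D$ be the corestriction of $\cQ$
to~$\Q$. This algebra has dimension $4^d$ and satisfies
$D\otimes\R=\bigotimes_{\sigma:E\to\R}\cQ_\sigma$, and $\mathbf G$ acts on it by
left multiplication through $b\mapsto\bigotimes\sigma(b)$. In both cases
$D\otimes\R=\R^2\otimes D'$, where $\SL_2(\R)$ acts on the first factor and the
compact group acts on the second.

Each $\tau\in\HH$ defines a complex structure $j_\tau\in\SL_2(\R)$ on~$\R^2$,
hence a Hodge structure of weight one on~$D$. This family is holomorphic and
equivariant. It is polarized by the product of the standard alternating form
and an invariant scalar product on~$D'$. The invariant alternating forms make
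up a space defined over~$\Q$, and positivity at one point $\tau$ is an open
condition. So there is a rational polarization too.

Pull this family back by $v_i$ and choose a lattice in $D$ stable
under~$\mathcal O_i^1$. We obtain a polarizable integral variation of Hodge
structure of weight one on a bounded cover of~$C$, that is, an abelian
scheme~$\cA_i$~\cite[4.4.3]{Del71}. It is not isotrivial, since $v_i$ is not
constant. On a finite cover of $T$ the two rational variations coincide, so
$\cA_1$ and $\cA_2$ become isogenous there.

\emph{The split case.} Here $\cA_i$ is an elliptic curve. Over a bounded cover
its $2$-torsion is constant, and it is a quadratic twist of the pull-back of the
Legendre family by a nonconstant map to $\mathbb P^1\setminus\{0,1,\infty\}$.
The twist disappears on a cover of~$T$, so we may ignore it.

\emph{The division case.} Replace $\cA_i$ by $(\cA_i\times\cA_i^\vee)^4$. By
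Zarhin's trick it is principally polarized, and its dimension is $g=4^{d+1}$.
Its local monodromies are quasi-unipotent. They are also semisimple, since $\cQ$
is a division algebra, so they have finite order. They become trivial on the
bounded cover that trivializes the $4$-torsion, and $\cA_i$ then extends over
the completed curve. On a further bounded cover it acquires a symmetric theta
structure of type $(8,\dots,8)$.

Mumford~\cite[\S6]{Mum67} proved that the fine moduli scheme for such structures
is open in an explicit projective scheme $\overline{\mathcal M}_g$, whose
coordinates are theta constants, and that the universal family is cut out by
explicit quadrics.

\emph{The list.} Let $C^\sharp$ dominate all the bounded covers met so far. The
nonconstant maps $C^\sharp\to\mathbb P^1\setminus\{0,1,\infty\}$ are finite in
number and have degree at most $|\chi(C^\sharp)|$. We compute them by
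elimination and list the corresponding Legendre families.

In the division case, $\cA_i$ gives a morphism
$\overline{C^\sharp}\to\overline{\mathcal M}_g$. Theta constants have weight
$1/2$, so its degree is at most $g|\chi(C^\sharp)|$, by Arakelov's inequality for
the Hodge bundle~\cite{Fal83}. A flat endomorphism of the local system of
$\cA_i$ commutes with $\mathbf G$, by Zariski density. It thus commutes with
every $j_\tau$ and has Hodge type $(0,0)$. A polarized abelian scheme over a
curve with this property has no nontrivial deformation~\cite{Fal83}. So our
morphism is an isolated point of the scheme of morphisms
$\overline{C^\sharp}\to\overline{\mathcal M}_g$ of degree at most
$g|\chi(C^\sharp)|$. This scheme is of finite type over~$k$, and its isolated
points are computable by elimination.

For each of the finitely many possible $g$ and each isolated point, we pull back
Mumford's quadrics. We add the resulting family to the list if it is an abelian
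scheme with nonzero Kodaira--Spencer map.
\end{proof}

\subsection{An isogeny test}

\begin{lemma}\label{lem:isog}
Let $\cA_1,\cA_2$ be members of the list, and let $y_1,y_2$ be points of
$C^\sharp$ over the Puiseux series, lying above $x_i,x_j$. There is a procedure
that halts if $x_i,x_j$ are algebraically independent, and runs forever if
$y_1^*\cA_1$ and $y_2^*\cA_2$ are isogenous over the field of complex Puiseux
series.
\end{lemma}

\begin{proof}
If the dimensions differ, or if exactly one of the two abelian varieties has
good reduction at $z=0$, they are not isogenous and we halt.

Suppose that both have bad reduction. They are then elliptic curves whose
$j$-invariants have a pole, and their Tate parameters $q_1,q_2$ are computable
term by term. Choose positive integers $a,b$ with $a\val q_1=b\val q_2$. The
curves are isogenous if and only if $q_1^a/q_2^b$ is a root of
unity~\cite[Chapter~IV, A.1]{Ser68}. We expand this series and halt as soon as
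we see that it is not one. If we never halt, the $j$-invariants satisfy a
modular equation, and $x_i,x_j$ are algebraically dependent.

Suppose that both have good reduction, with special fibres $A_1,A_2$ over~$k$.
Compute $\Hom(A_1,A_2)$ by~(E2). The action of a homomorphism on de Rham
cohomology extends uniquely to a horizontal map between the Gauss--Manin
connections along $y_1$ and~$y_2$. Let $H_s\subset\Hom(A_1,A_2)\otimes\Q$ be the
subspace on which this map respects the Hodge filtrations modulo~$z^s$. It is
computable by linear algebra. We halt at the first $s$ for which $H_s$ contains
no isogeny, that is, for which the determinant of the tangent map vanishes
identically on~$H_s$.

An isogeny between $y_1^*\cA_1$ and $y_2^*\cA_2$ specializes to an isogeny that
lies in every~$H_s$, so in that case we never halt. Conversely, assume that we
never halt. The decreasing sequence $(H_s)$ is eventually constant, so some
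isogeny $\varphi$ lies in every~$H_s$. In
$\overline{C^\sharp}\times\overline{C^\sharp}$, near the centre of the arc
$(y_1,y_2)$, consider the analytic locus where the parallel transport of
$\varphi$ is a morphism of Hodge structures. It contains the formal arc. At each
of its points the transport is an isogeny, and the graphs of these isogenies
have a fixed Hilbert polynomial. The locus is therefore contained in the
constructible set where such an isogeny exists. This set is not dense, because
only countably many fibres of the non-isotrivial family $\cA_2$ are isogenous to
a given abelian variety. So the arc lies on an algebraic curve, and $x_i,x_j$
are algebraically dependent.
\end{proof}

\subsection{Proof of Proposition~\ref{prop:unlinked}}
The procedure is Algorithm~\ref{algo:unlinked}. Each $M_\fs$ has rank at most
$N=r^2$. Its irregularity is at most the irregularity $\iota$ of the bundle of
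endomorphisms of our system on~$C$, which is read off from Newton polygons. The
test in Step~\ref{st:small} is a search for linear relations between finitely
many monomials, and is decidable by Lemma~\ref{lem:xi}(1).

\begin{algorithm}[t]
\caption{$\mathsf{Unlinked}$}
\label{algo:unlinked}
\begin{algorithmic}[1]
\Require Two indices $i,j$.
\Ensure Halts if $x_i,x_j$ are algebraically independent, but not if they are
linked.
\State compute the bound $B$ of Theorem~\ref{thm:corr} from $N$, $\iota$ and
$\chi(C)$
\State\label{st:small} run forever if $x_i,x_j$ satisfy a nonzero relation of
degree at most $B\deg(C/U)$ in each variable
\State compute $C^\sharp$ and the list of Lemma~\ref{lem:list}
\For{all $\cA_1,\cA_2$ in the list and all lifts $y_1,y_2$ of $x_i,x_j$ to
$C^\sharp$}
\State run the procedure of Lemma~\ref{lem:isog}
\EndFor
\end{algorithmic}
\end{algorithm}

If $x_i,x_j$ are algebraically independent, each of the finitely many steps
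halts. If they are linked, we apply Theorem~\ref{thm:corr} to $M_\fs$ and
$M_{\fs'}$. In case~(1), they satisfy a relation that is found in
Step~\ref{st:small}. In case~(2), we lift the point $t$ to the cover $T'$ of
Lemma~\ref{lem:list}. Its images $y_1,y_2$ in $C^\sharp$ lie above $x_i,x_j$, and
$y_1^*\cA_1$ is isogenous to $y_2^*\cA_2$. The corresponding call in the loop
runs forever. This proves Proposition~\ref{prop:unlinked} and completes the
proof of Theorem~\ref{thm:main}.
\qed

\section{Beyond implicit equations}\label{sec:last}

\subsection{Linear equations with implicitly D-finite coefficients}

\begin{proof}[Proof of Corollary~\ref{cor:linear}]
Let $\cL$ be the given operator, and let $K\subset k((z))$ be the field
generated over $k(z)$ by its coefficients. Theorem~\ref{thm:main} gives a
presentation of~$K$, from which we compute the algebraic closure $K_0$ of $k(z)$
in~$K$. Write $\cL=\sum_a c_a\cL_a$, where the $c_a\in K$ are linearly
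independent over $K_0$ and the $\cL_a\in K_0\langle\partial\rangle$ are nonzero.

If $f$ is algebraic, then $K_0(f)$ contains the derivatives of $f$ and is
linearly disjoint from $K$ over~$K_0$. Hence $\cL_1f=0$. Compute a nonzero left
multiple of $\cL_1$ in $k[z]\langle\partial\rangle$, and a basis of its
solutions in $k[[z]]$. By Lemma~\ref{lem:zero} and Wronskians, we can find the
combinations of this basis that are annihilated by~$\cL$. If none of them has
the initial terms that specify~$f$, then $f$ is transcendental. Otherwise that
combination equals~$f$. It is then an explicit D-finite series, and
Theorem~\ref{thm:main} applies.
\end{proof}

\subsection{What is not proved}
The strongest statement one could hope for is that algebraicity is decidable for
all differentially algebraic power series. We neither prove nor disprove it.
Already for an equation $y'=R(z,y)$ with $R$ rational, it asks whether a given
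leaf of a plane foliation is algebraic, which is a form of Poincar\'e's problem.
Our proof uses the finite-dimensional Lie algebra $\fh(W)$, and a general
equation provides nothing of this kind.

Two intermediate extensions are also left open. One is to allow integration to
alternate with composition and inversion. The other is to allow D-finite
functions of several variables in Definition~\ref{def:implicit}, where
Theorem~\ref{thm:corr} would have to be replaced by a statement in higher
dimension.

\end{document}
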